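# Optimal Testing of Functional Inequalities with Unknown Slackness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we construct an optimal test of a functional inequality. We work in the canonical experiment, where $m$ local estimates are independent Gaussian variables and the null hypothesis says that all their means are nonpositive. The test has no tuning parameter and is valid in finite samples. Suppose the means are drawn from an arbitrary sequence of distributions. If any test is consistent, then ours is consistent once the signal is multiplied by any constant greater than one. No test has this property with the constant equal to one. Against an arbitrary fixed vector of means, the test needs at most a constant multiple of the sample size of the best permutation-invariant test, uniformly in $m$ and in the alternative. We also show that the two local power rates of Lee, Song, and Whang begin an infinite sequence of optimal rates, and that $L_p$ and supremum tests miss all the later ones by a polynomial factor. As an illustration, we give a multiscale version for conditional moment inequalities with bounded outcomes of unknown distribution.

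## 1. Introduction

This paper asks how much power a test of a functional inequality can have, and constructs one test that attains it. Let $v$ be an unknown real function on $[0,1]^d$, and consider

$$H_0:\ v\le 0\ \text{almost everywhere},\qquad\text{against}\qquad H_1:\ v>0\ \text{on a set of positive measure}. \tag{1.1}$$

Restrictions of this kind come from auctions, entry games, revealed preference and partial identification; see Lee, Song, and Whang (2018, hereafter LSW).

Tests of (1.1) are usually assembled from standardized local estimates of $v$. Divide $[0,1]^d$ into $m=h^{-d}$ cubes of side $h$, and let $\bar v_i$ be the average of $v$ over the $i$-th cube. In the white noise model with sample size $n$, the standardized estimates are

$$U_i=\theta_i+Z_i,\qquad \theta_i=\sqrt{nh^d}\,\bar v_i,\qquad i=1,\dots,m, \tag{1.2}$$

with $Z_i$ independent standard normal. The null hypothesis becomes $\theta\in(-\infty,0]^m$. This is also the basic model for many moment inequalities. Multiplying $\theta$ by $\lambda$ is the same as multiplying $n$ by $\lambda^2$.

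The difficulty is that the slackness of each inequality is an unknown nuisance parameter. LSW deal with it by estimating a contact set. They conclude by noting the lack of a compelling notion of optimality for (1.1), and by asking for a multiscale test. We address both points.

No general-purpose test can compete with one that is told where the violation lies. There are two standard ways to withhold this information. One is to draw the $\theta_i$ independently from a distribution $G$ and admit every test as a competitor. The other is to fix $\theta$ and admit every *symmetric* test, meaning one that is invariant under permutations of the coordinates. In both cases the competitor may be tailored to the alternative.

Our results have four main features. First, we find the detection boundary for every sequence of distributions $G_m$, and a single test attains it with the sharp constant (Theorems 2 and 3). There is no condition on sparsity, tails, or the size of the contact set.

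Second, for every fixed $\theta$, the same test is within a constant factor, in sample size, of the best symmetric test (Theorem 4). The factor depends on neither $m$ nor $\theta$. The competitors include all one-sided $\ell_p$ tests, the maximum test and higher criticism, combined with any symmetric rule for moment selection.

Third, we complete the local power analysis of LSW in model (1.2). They find the rates $\sqrt n$ and $\sqrt n\,h^{d/4}$, and show that their test is asymptotically biased against directions with negative average. We show that every direction has a finite order $k$, and that the optimal rate for symmetric tests is $\sqrt{nh^d}\,h^{-d/(2k)}$ (Theorem 5). The rates of LSW are the cases $k=1,2$. For $k\ge3$, the usual tests lose a power of $m$ in sample size.

Fourth, we carry the comparison over to conditional moment inequalities with bounded outcomes (Theorem 6). The resulting test is valid in finite samples, requires no smoothness, and adapts to the bandwidth at a cost of order $\log\log n$.

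Much of the literature on (1.1) concerns validity and the treatment of slack inequalities. See Andrews and Soares (2010), Linton, Song, and Whang (2010), Andrews and Shi (2013), Chernozhukov, Lee, and Rosen (2013), and Chernozhukov, Chetverikov, and Kato (2019). Optimality has mostly been studied in the worst case over alternatives separated in a chosen norm. Armstrong and Chan (2016) and Chetverikov (2018) study multiscale supremum tests. Juditsky and Nemirovski (2002) and Blanchard, Carpentier, and Gutzeit (2018) obtain lower bounds in $L_p$ and $\ell_2$ by moment matching. Our comparison is made separately at each alternative.

For the point null $\theta=0$, adaptive detection of sparse mixtures is studied by Ingster (1997), Donoho and Jin (2004), and Cai and Wu (2014). Kock and Preinerstorfer (2023) construct a test that dominates all $p$-norm tests. Slackness does not arise in these problems.

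The closest work tests the fit of a class of null mixtures. Jiang and Zhang (2016) use a generalized likelihood ratio. Their guarantee requires $m$ times a squared Hellinger distance to exceed a threshold that diverges with $m$. Brennan, Vinayak, and Jamieson (2020) use the Kolmogorov distance to the same null class as ours. Our guarantees involve no threshold that grows with $m$, and we prove a converse for fixed vectors. The statistic is a weighted form of the minimum Hellinger distance of Beran (1977), with the model smoothed as in Basu and Lindsay (1994). The converse uses the permanent method of Han and Niles-Weed (2024). The main new tool is Lemma 1, which shows that the weight discards no evidence.

Section 2 describes the test informally. Section 3 establishes its validity, and Section 4 its power. Section 5 treats conditional moment inequalities, and Section 6 concludes. Proofs are in the appendices.

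## 2. General Overview

### 2.1. Test Statistic

Let $\phi_s$ be the $N(0,s^2)$ density, $\phi=\phi_1$, and $\Phi$ the standard normal distribution function. Let $\mathcal G_0$ be the set of finite nonnegative measures on $(-\infty,0]$. For $s>0$, put

$$\hat F_s(x)=\sum_{i=1}^m\phi_s(x-U_i),\qquad \tau=\sqrt{1+s^2},\qquad G_\theta=\sum_{i=1}^m\delta_{\theta_i}.$$

Then $\mathbf E\hat F_s=G_\theta*\phi_\tau$, and the null hypothesis says that $G_\theta\in\mathcal G_0$. We measure the lack of fit by

$$T_s=\inf_{G_0\in\mathcal G_0}\int\Big(\sqrt{\hat F_s}-\sqrt{G_0*\phi_\tau}\Big)^2w\,dx,
\qquad
w(x)=\begin{cases}e^x,&x\le0,\\ 1+x,&x>0.\end{cases} \tag{2.1}$$

This is a convex minimization problem. The test statistic is

$$\hat T=\frac14\sum_{j\ge1}16^{-j}\,T_{2^{-j}}. \tag{2.2}$$

The terms with $j\ge2$ are needed only for the sharp constant in Theorems 2 and 3.

### 2.2. Critical Value

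We show below that $\mathbf E\hat T\le1$ throughout the null hypothesis. For $\alpha\in(0,1)$, the test is therefore:

$$\text{reject } H_0 \text{ when } \hat T\ge1/\alpha. \tag{2.3}$$

### 2.3. Slackness, Monotonicity, and Power

Suppose that a quarter of the $\theta_i$ equal a small number $a>0$ and the rest equal $-a$. No contact set estimator can separate the two groups. The average is negative, so an increasing statistic is typically smaller than it is at $\theta=0$.

Yet the violation can be seen. The polynomial $q(t)=t(t+a)^2$ is nonpositive for $t\le0$, whereas $m^{-1}\sum_iq(\theta_i)=a^3$. This average has an unbiased estimator with standard deviation of order $m^{-1/2}$. Hence one expects to detect $a$ of order $m^{-1/6}$. By convex duality, (2.1) searches over all functions that can play the role of $q$.

The weight $w$ keeps the cost of this search bounded. Under the null hypothesis, $\sqrt{\hat F_s}$ fluctuates by an amount of order one wherever there are data, and the data may occupy an arbitrarily long part of the negative half-line. The weight makes these fluctuations integrable. On the positive half-line they decay at a Gaussian rate, so $w$ is allowed to grow there.

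Thus $w$ acts as a soft contact set whose width does not increase with $m$. It is not obvious that this is harmless. The evidence $\sum_iq(\theta_i)$ can be a small difference between large terms, and reweighting might cancel it. Ruling this out is the main step of the proof.

## 3. Uniform Validity

Write $P_\theta$ for the law of $U=(U_1,\dots,U_m)$ in (1.2). A test is a measurable map $\varphi:\mathbf R^m\to[0,1]$, and

$$\operatorname{size}(\varphi)=\sup_{\theta\le0}\mathbf E_\theta\varphi .$$

**Theorem 1.** *For every $m\ge1$ and every $\theta\le0$, we have $\mathbf E_\theta\hat T\le1$. Hence the test (2.3) has size at most $\alpha$.*

*Remark 1.* The proofs of Theorems 1 and 2(i) use independence only to bound variances of sums. Suppose that $U_i\sim N(\theta_i,1)$ and each $U_i$ is independent of all but at most $\rho-1$ of the others. Then both results hold with the critical value and the constant $C$ multiplied by $\rho$. This covers Gaussian kernel estimates on a grid with overlapping windows. The optimality statements below concern the independent case.

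## 4. Power Properties

Section 4.1 gives the detection boundary, and Section 4.2 treats fixed vectors. Sections 4.3 and 4.4 concern local power.

### 4.1. Consistency

For a finite measure $G$ on $\mathbf R$, let $f_G=G*\phi$ and define

$$D(G)=\inf_{G_0\in\mathcal G_0}\int\big(\sqrt{f_G}-\sqrt{f_{G_0}}\big)^2dx .$$

No weight appears in $D$. Note that $D(cG)=cD(G)$ for $c>0$. For a probability measure $G$, let $P_G$ be the law of $U$ when the $\theta_i$ are drawn independently from $G$. Let $G^\lambda$ be the law of $\lambda\theta_1$.

**Theorem 2.** *Fix $\lambda_0>1$. There is a constant $C$, depending only on $\lambda_0$, such that the following hold for all $m\ge1$, $\alpha\in(0,1)$ and $\lambda\ge\lambda_0$.*

*(i) For every $\theta\in\mathbf R^m$,*
$$P_{\lambda\theta}\{\hat T<1/\alpha\}\le\frac{C}{\alpha\lambda D(G_\theta)} .$$

*(ii) For every probability measure $G$,*
$$P_{G^\lambda}\{\hat T<1/\alpha\}\le\frac{C}{\alpha\,mD(G)} .$$

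*(iii) Conversely, for every probability measure $G$ and every test $\varphi$,*
$$\mathbf E_G\varphi-\operatorname{size}(\varphi)\le\big\{1-(1-D(G))^m\big\}^{1/2}.$$

Part (iii) is the classical Hellinger bound (Le Cam, 1973). It shows that both error probabilities can vanish only if $mD(G_m)\to\infty$. Part (ii) shows that this divergence, however slow, suffices for our test after an arbitrarily small increase of the signal. This leads to the main result.

**Theorem 3.** *(i) Let $(G_m)$ be any sequence of probability measures on $\mathbf R$. Suppose that some sequence of tests, with sizes bounded away from one, has power tending to one under $P_{G_m}$. Then for every $\lambda>1$ and $\alpha\in(0,1)$,*
$$P_{G_m^\lambda}\{\hat T\ge1/\alpha\}\to1 .$$

*(ii) No test has this property with $\lambda=1$. For every sequence of level $\alpha$ tests $\varphi_m$, there is a sequence $(G_m)$ with $\limsup\mathbf E_{G_m}\varphi_m\le\alpha$ against which another sequence of level $\alpha$ tests is consistent.*

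Thus whatever a test that knows $G_m$ detects with $n$ observations, the test (2.3) detects with $1.01\,n$ observations. Part (ii) is in the spirit of the power enhancement results of Kock and Preinerstorfer (2019).

The following lemma explains why the weight in (2.1) loses nothing.

**Lemma 1.** *Let $q$ be an entire function that is real on $\mathbf R$ and nonpositive on $(-\infty,0]$. There is an entire function $q^\sharp$, real on $\mathbf R$, such that*

$$q^\sharp(x)\ge q(x)\quad\text{and}\quad x\,q^\sharp(x)\ge0\qquad(x\in\mathbf R),$$

$$|q^\sharp(z)|\le4(|z|+3)^2\max_{|\zeta-z|\le3}|q(\zeta)|\qquad(z\in\mathbf C).$$

Since $q^\sharp(x)$ has the sign of $x$, multiplying it by a positive increasing function equal to one at the origin can only increase $\sum_iq^\sharp(\theta_i)$. The complex bound controls the variance of its unbiased estimator. The loss in that bound is only polynomial, which is why every $\lambda>1$ is allowed.

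### 4.2. Efficiency against Fixed Alternatives

**Definition 1.** The *symmetric power envelope* is
$$\Pi(\theta)=\sup\{\mathbf E_\theta\varphi-\operatorname{size}(\varphi):\ \varphi\text{ symmetric}\}.$$

**Theorem 4.** *There is an absolute constant $C$ such that for all $m\ge1$, $\theta\in\mathbf R^m$, $\alpha\in(0,1)$ and $\lambda>0$,*
$$P_{\lambda\theta}\{\hat T<1/\alpha\}\le\frac{C}{\alpha\lambda\,\Pi(\theta)^2}.$$

Suppose that some symmetric test has power exceeding its size by $\varepsilon$ with $n$ observations. Then (2.3) has power at least $1-\beta$ with $C^2(\alpha\beta\varepsilon^2)^{-2}\,n$ observations.

Now let $\Theta_1$ be any permutation-invariant set of alternatives. If an arbitrary test has power exceeding its size by $\varepsilon$ throughout $\Theta_1$, then so does its average over permutations. Hence (2.3) is minimax optimal, up to a constant factor in the signal, for all such sets at once. The researcher need not choose a norm.

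### 4.3. Local Power Analysis: Definitions

Let $\eta$ be a bounded measurable function on $[0,1]^d$ that is positive on a set of positive measure. Consider the local alternatives $v=\eta/b_n$. In (1.2) they give

$$\theta_i=a_n\bar\eta_i,\qquad a_n=\sqrt{nh^d}/b_n ,$$

where $\bar\eta_i$ are the cell averages of $\eta$. Let $\mu_r=\int\eta^r dx$ and $H_j=(\mu_{r+r'+1})_{0\le r,r'<j}$. This is the matrix of the quadratic form $p\mapsto\int\eta\,p(\eta)^2dx$ on polynomials of degree less than $j$. By the Weierstrass theorem, it has a positive eigenvalue when $j$ is large.

**Definition 2.** Let $j$ be the least integer for which $H_j$ is not negative definite. The *order* of $\eta$ is $k=2j-1$ if $H_j$ has a positive eigenvalue, and $k=2j$ otherwise.

Thus $k=1$ if $\mu_1>0$, $k=2$ if $\mu_1=0$, and $k\ge3$ if $\mu_1<0$. Every order occurs. Take $\eta(x)=2x_1-1-c$, and let $\ell_j$ be the largest zero of the $j$-th Legendre polynomial. Then $k=2j$ when $c=\ell_j$, and $k=2j+1$ when $\ell_j<c<\ell_{j+1}$.

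**Assumption A.** *$h\to0$ and $a_n\to0$. If $k$ is even, then also $m^{-1}\sum_i\bar\eta_i^{\,r}=\mu_r+O(m^{-1/(2k)})$ for $1\le r<k$.*

The last condition is automatic for $k=2$. For Lipschitz $\eta$ the error is $O(h^2)$, so the condition holds whenever $d\le4k$.

### 4.4. Local Power Analysis: Results

**Theorem 5.** *Suppose that $\eta$ has order $k$ and Assumption A holds. Put $b_n^*=\sqrt{nh^d}\,h^{-d/(2k)}$.*

*(i) If $b_n/b_n^*\to0$, then the power of (2.3) tends to one.*

*(ii) If $b_n/b_n^*\to\infty$, then $\Pi(\theta)\to0$.*

*(iii) Suppose that $k\ge3$ and $a_n\sqrt{\log m}\to0$. Let $\varphi_n$ be symmetric tests that are nondecreasing in each coordinate on the cube $\{\max_i|U_i|\le2\sqrt{\log m}\}$. Then $\mathbf E_\theta\varphi_n\le\operatorname{size}(\varphi_n)+o(1)$.*

Part (iii) applies to the maximum test and to one-sided $\ell_p$ tests. It also applies to the version of the LSW test for model (1.2), with Gaussian critical values. Their contact set threshold grows faster than $\sqrt{\log n}$, so when $m\le n$ it retains every coordinate on this cube.

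For a given partition, these tests need $a_n$ to be at least of order $(\log m)^{-1/2}$, while the optimal order is $m^{-1/(2k)}$. The ratio of sample sizes is therefore at least of order $m^{1/k}/\log m$.

## 5. Example: Conditional Moment Inequalities

### 5.1. Testing Problem

**Assumption B.** *$(Y_t,X_t)$, $t=1,\dots,n$, are i.i.d., $|Y_t|\le1$, and $X_t$ has a density $f_X$ on $[0,1]^d$ that is bounded by a known constant $B$.*

We test (1.1) with $v(x)=\mathbf E[Y\mid X=x]f_X(x)$. Examples include bounds on conditional choice probabilities, and a bound $c(x)$ on a conditional quantile, for which $Y$ is a centered indicator.

For $l\ge0$, let $\bar v^{(l)}$ be the vector of averages of $v$ over the $m_l=2^{ld}$ dyadic cubes of side $2^{-l}$. Our benchmark is the envelope in the Gaussian experiment (1.2) with this partition and sample size $n_0$:

$$\Pi_l(v,n_0)=\Pi\big(\sqrt{n_0/m_l}\;\bar v^{(l)}\big).$$

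### 5.2. Test Statistic

We first turn a block of $n'$ observations into nearly Gaussian cell statistics. Draw $N_0\sim\text{Poisson}(n'/2)$. If $N_0>n'$, the block does not reject. Otherwise keep its first $N_0$ observations, and put $r=n'B/(2m_l)$. For a cube containing the outcomes $Y_1,\dots,Y_N$, form the real polynomial

$$M(x)=\int\prod_{t=1}^N\Big(1+\frac{Y_t\,(x+\mathrm iy)}{4\sqrt r}\Big)\phi(y)\,dy. \tag{5.1}$$

If $N\le2r$, then $M>0$ on $[-\sqrt r,\sqrt r]$ by Lemma C1. In that case draw the statistic $U_i$ of the cube from the density proportional to $\phi M$ on this interval. If $N>2r$, draw it from $\phi$. The block rejects if $\hat T(U)\ge8$.

Now let
$$K_l=\big\lceil8\log\{(l+2)^2/\alpha\}\big\rceil,\qquad n_l=\lfloor n/K_l\rfloor .$$
Call $l$ *admissible* if $n_l\ge12\,m_l\log(56m_l)$. For each admissible $l$, apply the procedure independently to $K_l$ disjoint blocks of size $n_l$. The multiscale test rejects if, for some admissible $l$, at least half of the blocks reject.

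### 5.3. Validity and Power

**Theorem 6.** *Suppose that Assumption B holds.*

*(i) Under $H_0$, the multiscale test rejects with probability at most $\alpha$, for every $n$.*

*(ii) Suppose that $\Pi_l(v,n_0)\ge\varepsilon>0$ for some $l$ and $n_0$. Then the test rejects with probability at least $1-\alpha$ whenever*
$$n\ge CK_l\big\{B\varepsilon^{-4}n_0+m_l\log(2m_l)\big\},$$
*where $C$ is an absolute constant.*

For fixed $\alpha$ and admissible $l$, we have $K_l=O(\log\log n)$. So the test matches every symmetric test in the Gaussian experiment, at every admissible dyadic bandwidth, up to a factor of order $\log\log n$ in sample size.

## 6. Conclusions

In the canonical experiment for a functional inequality, one test attains the detection boundary of every mixture, and is within a constant factor of every symmetric test at every alternative. Unknown slackness therefore carries no cost of adaptation in the rate. Discarding only those inequalities that are visibly slack can carry a polynomial cost.

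The results have limits. The critical value $1/\alpha$ is conservative, the constants are not optimized, and we have not studied performance in small samples. We do not know whether the factor for fixed vectors can be brought arbitrarily close to one, in the sense of Theorem 3. Theorem 6 does not cover the differences of conditional quantiles treated by LSW.

## Appendices

Appendix A proves Lemma 1 and Theorems 1–5. Appendix B contains an auxiliary result on permutation mixtures. Appendix C proves Theorem 6.

## Appendix A. Proofs of Theorems 1–5

The plan is as follows. We first prove Lemma 1. Lemma A1 represents $D(G)$ by a bounded function, called a witness. Lemma A2 uses Lemma 1 to make a witness compatible with the weight $w$. Lemma A3 turns this into a power bound. The proofs of the theorems then follow.

Throughout, $Z$ is standard normal, $x_\pm=\max(\pm x,0)$ and $\bar\Phi=1-\Phi$. We use the elementary bound

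$$\bar\Phi(x+y)\le e^{-x^2/2}\,\bar\Phi(y),\qquad x,y\ge0. \tag{A.1}$$

**Proof of Lemma 1.** If $q\le0$ on $\mathbf R$, take $q^\sharp=0$. Otherwise list the real zeros of $q$ of odd multiplicity as
$$0\le b_0<a_1<b_1<a_2<\cdots .$$
If the list ends with some $a_j$, set $b_j=\infty$, with $1/\infty=0$. Then $q\le0$ on $(-\infty,b_0]$ and on each $(a_j,b_j)$, and $q\ge0$ elsewhere. Put $c_j=\sqrt{a_jb_j}$, $R_0(z)=z/(z-b_0)$, and

$$R_j(z)=\frac{(1-z/c_j)^2}{(1-z/a_j)(1-z/b_j)}
=1+\frac{z\,(a_j^{-1/2}-b_j^{-1/2})^2}{(1-z/a_j)(1-z/b_j)},\qquad j\ge1 .$$

The intervals $(a_j,b_j)$ are disjoint, so $\sum_j(a_j^{-1/2}-b_j^{-1/2})^2<\infty$. Hence $\prod_{j\ge0}R_j$ converges to a meromorphic function. Its poles are simple and are zeros of $q$. Therefore $q^\sharp=q\prod_{j\ge0}R_j$ is entire.

For $x<0$ every factor lies in $(0,1]$, so $q\le q^\sharp\le0$. On $(0,b_0)$ and on each $(a_j,b_j)$, exactly one factor is nonpositive, so $q^\sharp\ge0\ge q$. On the rest of the positive half-line, away from the poles, every factor is at least one, so $q^\sharp\ge q\ge0$. This proves the real inequalities.

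Now fix a nonreal $z$, and let $\rho(t)=|t-z|/(t+|z|)$ for $t\in[0,\infty]$. Since
$$\rho(t)^2=1-\frac{2t(|z|+\operatorname{Re}z)}{(t+|z|)^2},$$
the function $\rho$ decreases from $1$ on $[0,|z|]$ and then increases back to $1$. Its minimum is at least $|\operatorname{Im}z|/(2|z|)$. Moreover,

$$|R_0(z)|=R_0(-|z|)\frac{\rho(0)}{\rho(b_0)},\qquad
|R_j(z)|=R_j(-|z|)\frac{\rho(c_j)^2}{\rho(a_j)\rho(b_j)} .$$

As $R_j(-|z|)\le1$ and the intervals are disjoint, $\sum_j\log|R_j(z)|$ is at most the total variation of $\log\rho$. This variation is at most $2\log(2|z|/|\operatorname{Im}z|)$. Hence

$$(\operatorname{Im}z)^2\,|q^\sharp(z)|\le4|z|^2|q(z)|\qquad(z\in\mathbf C). \tag{A.2}$$

This gives the required bound when $|\operatorname{Im}z|\ge1$. Otherwise let $x=\operatorname{Re}z$, and apply the maximum principle to $q^\sharp(\zeta)\{(\zeta-x)^2-4\}^2$ on the disc $|\zeta-x|\le2$. The modulus of $(\zeta-x)^2-4$ equals $4|\operatorname{Im}\zeta|$ on the boundary, and is at least $4$ at $\zeta=z$. By (A.2),
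$$|q^\sharp(z)|\le4\max_{|\zeta-x|=2}|\zeta|^2|q(\zeta)| .$$
Every such $\zeta$ satisfies $|\zeta-z|\le3$. ∎

A *witness* is a measurable function $g:\mathbf R\to[-1,1]$ such that $q=g*\phi$ is nonpositive on $(-\infty,0]$. We write $\gamma=(g^2*\phi)^{1/2}$, so that $|q|\le\gamma\le1$ on $\mathbf R$.

**Lemma A1.** *Let $G$ be a finite nonzero measure.*

*(i) Every witness satisfies $\int(q-\gamma^2/2)\,dG\le3D(G)$.*

*(ii) There is a witness for which $\mu=\int q\,dG$ satisfies $\mu\ge D(G)/2$ and $\int\gamma^2dG\le2\mu$.*

*(iii) If $G$ is a probability measure, then for every integer $r\ge1$,*
$$\inf_{G_0}\mathrm{TV}(f_G^{\otimes r},f_{G_0}^{\otimes r})\le\{1-(1-D(G))^r\}^{1/2}\le\sqrt{rD(G)},$$
*where the infimum is over probability measures in $\mathcal G_0$.*

**Proof.** Write $f=f_G$ and $f_0=f_{G_0}$ for $G_0\in\mathcal G_0$.

(i) With $u=\sqrt f-\sqrt{f_0}$, we have $f-f_0=2u\sqrt f-u^2$. Since $\int gf_0\le0$,
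$$\int gf\le\int g(f-f_0)\le\frac12\int g^2f+3\int u^2 .$$

(ii) Let $\psi(x)=x^2/2$ for $|x|\le1$ and $\psi(x)=|x|-1/2$ otherwise. The functional $\Psi(u)=\int f\,\psi(u/f)$ is convex and continuous on $L_1(\mathbf R)$. Since $\psi(1-t^2)\ge(1-t)^2/2$ for $t\ge0$, we have $\Psi\ge D(G)/2$ on the convex set $\mathcal K=\{f-f_{G_0}:G_0\in\mathcal G_0\}$.

By the Hahn–Banach theorem, there is a continuous affine functional $\ell(u)=\int gu-c$ with $\ell\le\Psi$ everywhere and $\ell\ge D(G)/2$ on $\mathcal K$. The bound $\Psi(u)\le\|u\|_1$ forces $|g|\le1$. Taking $u=gf$ gives $c\ge\frac12\int g^2f$. Taking $G_0=t\delta_x$ with $x\le0$ and $t\to\infty$ shows that $q(x)\le0$. Finally, $G_0=0$ gives $\mu-\frac12\int\gamma^2dG\ge D(G)/2$, which implies both claims.

(iii) For a probability measure $G_0$, let $\rho=\int\sqrt{ff_0}$. Minimizing over the total mass of the null measure gives $D(G)=1-\sup\rho^2$. Now use $\mathrm{TV}(f^{\otimes r},f_0^{\otimes r})\le(1-\rho^{2r})^{1/2}$. ∎

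The next proof removes bias by adding imaginary noise, as in Lepski, Nemirovski, and Spokoiny (1999). It computes variances through the isometry of Bargmann (1961).

**Lemma A2.** *Fix $\lambda_0>1$. There are $s\in\{2^{-j}:j\ge1\}$, $\kappa>0$ and $C$, depending only on $\lambda_0$, with the following property. For every witness $g$ and every $\lambda\ge\lambda_0$, there is a bounded function $\hat\Lambda$ such that, with $\Lambda=\hat\Lambda*\phi_\tau$ and $\omega(\theta)=\exp(-\kappa\lambda^2\theta_-^2)$:*

*(a) $\Lambda\le0$ on $(-\infty,0]$, and $\Lambda(\lambda\theta)\ge\omega(\theta)q(\theta)$ for all $\theta\in\mathbf R$;*

*(b) $|\hat\Lambda|\le Cw/\lambda$;*

*(c) for all $\theta\in\mathbf R$ and $V=\lambda\theta+\tau Z$,*
$$\operatorname{Var}\hat\Lambda(V)+\mathbf E\big[\hat\Lambda(V)^2/w(V)\big]\le C\omega(\theta)\gamma(\theta)^2/\lambda .$$

**Proof.** Choose $\epsilon>0$ and $s$ so that $\beta=\lambda_0^{-2}+5\epsilon^2$ satisfies $\beta\tau^2<1$. For $\lambda_0=2$ we may take $s=1/2$. Put $\kappa=\epsilon^2/8$. The functions $q$ and $\Phi$ extend to entire functions. With $\mathcal E(z)=e^{-\epsilon^2z^2/2}$ and $q^\sharp$ from Lemma 1, define

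$$\tilde q=(1-\mathcal E)q+2\mathcal Eq^\sharp,\qquad
\Lambda(z)=\Phi(\epsilon z)\,\tilde q(z/\lambda),\qquad
\hat\Lambda(x)=\mathbf E\Lambda(x+\mathrm i\tau Z).$$

Step 3 verifies that $\Lambda=\hat\Lambda*\phi_\tau$. We write $t=\lambda\theta$ and $z=x+\mathrm iy$.

*Step 1: proof of (a).* We have $\Lambda(t)=A_1q(\theta)+A_2q^\sharp(\theta)$, where
$$A_1=\Phi(\epsilon t)(1-\mathcal E(\theta))\in[0,1],\qquad A_2=2\Phi(\epsilon t)\mathcal E(\theta)\ge0 .$$

Suppose $\theta\le0$. Then $q(\theta)\le q^\sharp(\theta)\le0$, and (A.1) gives $A_1+A_2\le2\Phi(\epsilon t)\le\omega(\theta)$. Hence $\omega(\theta)q(\theta)\le\Lambda(t)\le0$.

Suppose $\theta>0$. Then (A.1) gives $\Phi(\epsilon t)\ge1-\mathcal E(\theta)/2$, so that
$$A_1+A_2\ge(1-\mathcal E(\theta)/2)(1+\mathcal E(\theta))\ge1 .$$
Also $q^\sharp(\theta)\ge\max\{q(\theta),0\}$. If $q(\theta)\ge0$, then $\Lambda(t)\ge(A_1+A_2)q(\theta)\ge q(\theta)$. If $q(\theta)<0$, then $\Lambda(t)\ge A_1q(\theta)\ge q(\theta)$.

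*Step 2: complex bounds.* Since $|g|\le1$, we have $|q(z)|\le e^{y^2/2}$. The identity $q(\theta+\zeta)=\mathbf E[g(\theta+Z)e^{\zeta Z-\zeta^2/2}]$ and the Cauchy–Schwarz inequality give $|q(z)|\le\gamma(\theta)e^{|z-\theta|^2/2}$. Both bounds have the form $|q|\le Me^{\varrho^2/2}$, where $\varrho$ is 1-Lipschitz and $\varrho(z)\ge|y|$.

By Lemma 1 and the bound $(|z|+3)^2e^{-\epsilon^2x^2/2}\le C(1+y^2)$,
$$|\tilde q(z)|\le CM(1+y^2)\exp\{\epsilon^2y^2/2+(\varrho(z)+3)^2/2\}.$$
Note that $\tilde q(0)=0$, because $q^\sharp(0)=0$. Cauchy's estimate, together with the Schwarz lemma on the unit disc, yields

$$\frac{|\tilde q(z)|}{\min(1,|z|)}+|\tilde q'(z)|\le CM\exp\{(1+2\epsilon^2)\varrho(z)^2/2\}. \tag{A.3}$$

Integrating $\phi$ along a horizontal line gives $|\Phi(\epsilon z)|\le e^{\epsilon^2y^2/2}\Phi(\epsilon x)$. Therefore
$$|\Phi(\epsilon z)|+|z\,\phi(\epsilon z)|\le C\exp\{\epsilon^2y^2-\epsilon^2x_-^2/4\}.$$
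Combine this with (A.3) at $z/\lambda$ and the product rule. The two choices of $(M,\varrho)$ give

$$\frac{|\Lambda(z)|}{\min(1,|z|/\lambda)}+\lambda|\Lambda'(z)|\le C\exp\{\beta y^2/2-\epsilon^2x_-^2/4\}, \tag{A.4}$$

$$\frac{|\Lambda(z)|}{\min(1,|z|/\lambda)}+\lambda|\Lambda'(z)|\le C\gamma(\theta)\,\omega(\theta)\exp\{\beta|z-t|^2/2\}. \tag{A.5}$$

For (A.5) we also used $x_-^2\ge t_-^2/2-|z-t|^2$.

*Step 3: proof of (b).* By (A.4) and $\beta\tau^2<1$, the function $\hat\Lambda$ is well defined and bounded. It is real because $\Lambda(\bar z)=\overline{\Lambda(z)}$. Moreover,
$$|\hat\Lambda(x)|\le C\lambda^{-1}(1+|x|)e^{-\epsilon^2x_-^2/4}\le Cw(x)/\lambda .$$
If $Z'$ is an independent copy of $Z$, then $Z+\mathrm iZ'$ is rotation invariant. The mean value property gives $\mathbf E\hat\Lambda(x+\tau Z)=\Lambda(x)$.

*Step 4: proof of (c).* Let $W$ have density $\pi^{-1}e^{-|\zeta|^2}$ on $\mathbf C$. Expanding $\hat\Lambda(x+\tau Z)$ in Hermite polynomials and $\Lambda$ in its Taylor series, we get

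$$\mathbf E\hat\Lambda(x+\tau Z)^2=\sum_{r\ge0}\frac{\tau^{2r}\Lambda^{(r)}(x)^2}{r!}=\mathbf E|\Lambda(x+\tau W)|^2 . \tag{A.6}$$

The variance is the sum over $r\ge1$. Hence, by (A.5) and $\beta\tau^2<1$,
$$\operatorname{Var}\hat\Lambda(V)\le\tau^2\,\mathbf E|\Lambda'(t+\tau W)|^2\le C\gamma(\theta)^2\omega(\theta)^2/\lambda^2 .$$

Since $\log w$ is 1-Lipschitz, $1/w(V)\le(e^{\tau Z}+e^{-\tau Z})/w(t)$. Exponential tilting, (A.6) and (A.5) give

$$\mathbf E\frac{\hat\Lambda(V)^2}{w(V)}\le\frac{e^{\tau^2/2}}{w(t)}\sum_\pm\mathbf E|\Lambda(t\pm\tau^2+\tau W)|^2
\le\frac{C(1+|t|)}{\lambda\,w(t)}\,\gamma(\theta)^2\omega(\theta)^2 .$$

Here we used $\min(1,|z|/\lambda)^2\le|z|/\lambda$. Finally, $(1+|t|)\,\omega(\theta)/w(t)\le C$. ∎

**Lemma A3.** *Let $\lambda\ge\lambda_0>1$, and let $\omega$ be as in Lemma A2. Let $\theta\in\mathbf R^m$, and let the numbers $\omega_i$ satisfy $\omega(\theta_i)\le\omega_i\le1$. Then, with $C$ depending only on $\lambda_0$,*
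$$P_{\lambda\theta}\{\hat T<1/\alpha\}\le\frac{C}{\alpha\lambda\,D(\sum_i\omega_i\delta_{\theta_i})}.$$

**Proof.** Take $g$ and $\mu$ from Lemma A1(ii) for $G=\sum_i\omega_i\delta_{\theta_i}$. We may assume $D(G)>0$. With $s$ and $\hat\Lambda$ from Lemma A2, put
$$L=\int\hat\Lambda\hat F_s=\sum_i(\hat\Lambda*\phi_s)(U_i),\qquad Q=\int\hat\Lambda^2\hat F_s/w .$$

If $\theta_i\ge0$, then $\omega_i=\omega(\theta_i)=1$. If $\theta_i<0$, then $q(\theta_i)\le0$. So (a) gives $\mathbf EL\ge\sum_i\omega_iq(\theta_i)=\mu$. The $i$-th summand of $L$ is the conditional expectation of $\hat\Lambda(U_i+sZ)$ given $U_i$. Hence (c) gives
$$\operatorname{Var}L+\mathbf EQ\le C\mu/\lambda .$$

For $G_0\in\mathcal G_0$, let $F_0=G_0*\phi_\tau$ and $u=\sqrt{\hat F_s}-\sqrt{F_0}$. By (a), $\int\hat\Lambda F_0\le0$, and therefore $L\le\int\hat\Lambda\,(2u\sqrt{\hat F_s}-u^2)$. Applying the Cauchy–Schwarz inequality and (b), and taking the infimum over $G_0$, we obtain
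$$L\le2\sqrt{QT_s}+CT_s/\lambda .$$

If $\hat T<1/\alpha$, then $T_s<y$, where $y=4/(s^4\alpha)$. We may assume $Cy/\lambda\le\mu/4$, since otherwise the claimed bound exceeds one for a suitable constant. Then $T_s<y$ implies that $L<\mu/2$ or $Q\ge\mu^2/(64y)$. By the Chebyshev and Markov inequalities, these events have total probability at most $C/(\alpha\lambda\mu)$. Recall that $\mu\ge D(G)/2$. ∎

**Proof of Theorem 1.** Let $\theta\le0$, $s\le1$ and $F=G_\theta*\phi_\tau$. A Gaussian computation gives

$$\mathbf E\phi_s(x-U_i)^2=\frac{\phi_{\sqrt{1+s^2/2}}(x-\theta_i)}{2\sqrt\pi\,s}
\le\frac{1}{3s}\,e^{-s^2(x-\theta_i)^2/12}\,\phi_\tau(x-\theta_i).$$

Since $|x-\theta_i|\ge x_+$, it follows that
$$\mathbf E\big(\sqrt{\hat F_s(x)}-\sqrt{F(x)}\big)^2\le\frac{\operatorname{Var}\hat F_s(x)}{F(x)}\le\frac{e^{-s^2x_+^2/12}}{3s}.$$
Taking $G_0=G_\theta$ in (2.1), we get
$$\mathbf ET_s\le\frac1{3s}\Big(1+\frac{\sqrt{3\pi}}s+\frac6{s^2}\Big)\le\frac4{s^3}.$$
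Hence $\mathbf E\hat T\le\sum_{j\ge1}2^{-j}=1$. The size bound follows from Markov's inequality. ∎

**Proof of Theorem 2.** Part (i) is Lemma A3 with all $\omega_i=1$. Part (iii) follows from Lemma A1(iii), because $f_{G_0}^{\otimes m}$ is a mixture of null distributions.

For (ii), assume $D(G)>0$ and take $g$ and $\mu$ from Lemma A1(ii). Apply Lemma A1(i) to the witness $g/2$ and the random measure $G_\theta$. This gives
$$3D(G_\theta)\ge\sum_i\xi_i,\qquad \xi_i=q(\theta_i)/2-\gamma(\theta_i)^2/8 .$$
The $\xi_i$ are i.i.d., with $\mathbf E\xi_i\ge\mu/4$ and $\mathbf E\xi_i^2\le\int\gamma^2dG\le2\mu$. By Chebyshev's inequality, $D(G_\theta)\ge m\mu/24$ with probability at least $1-128/(m\mu)$. Now apply (i) conditionally on $\theta$, and use $\mu\ge D(G)/2$. ∎

**Proof of Theorem 3.** (i) Let $\varphi_m$ have size at most $\alpha'<1$ and power $1-\beta_m\to1$ under $P_{G_m}$. We first use part of the factor $\lambda$ to make the size vanish. With $\mathbf Z\sim N(0,I_m)$, define
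$$\bar\varphi_m(u)=\mathbf E\varphi_m\big(u/\sqrt\lambda+\sqrt{1-1/\lambda}\,\mathbf Z\big).$$
Then $\mathbf E_{\sqrt\lambda\theta}\bar\varphi_m=\mathbf E_\theta\varphi_m$ for all $\theta$. By Markov's inequality, the test $\varphi_m'=1\{\bar\varphi_m\ge1-\sqrt{\beta_m}\}$ has power at least $1-\sqrt{\beta_m}$ against $G_m^{\sqrt\lambda}$.

By the Neyman–Pearson lemma for two Gaussian shifts, $\Phi^{-1}\circ\bar\varphi_m$ is Lipschitz with constant $(\lambda-1)^{-1/2}$. The Gaussian Poincaré inequality shows that $\xi=\Phi^{-1}(\bar\varphi_m(U))$ has variance at most $1/(\lambda-1)$ under every $P_\theta$. For $\theta\le0$, Markov's inequality gives $P_\theta\{\xi\le c\}\ge(1-\alpha')/2$, where $c=\Phi^{-1}((1+\alpha')/2)$. For $c'>c$ we have
$$\operatorname{Var}\xi\ge(c'-c)^2\,P_\theta\{\xi\le c\}\,P_\theta\{\xi\ge c'\}.$$
Taking $c'=\Phi^{-1}(1-\sqrt{\beta_m})\to\infty$ shows that $\operatorname{size}(\varphi_m')\to0$.

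Theorem 2(iii) now gives $mD(G_m^{\sqrt\lambda})\to\infty$. The claim follows from Theorem 2(ii), applied to $G_m^{\sqrt\lambda}$ with the factor $\sqrt\lambda$.

(ii) Fix $K>\alpha^{-1/2}$. For integers $j\ge1$, put $\ell_j(x)=e^{jx-j^2/2}-1$ and $\sigma_j^2=e^{j^2}-1$. For large $m$, let $G_{m,j}$ put mass $K/(\sigma_j\sqrt m)$ at $j$ and the remaining mass at $0$.

The statistic $\sum_i\ell_j(U_i)/(\sigma_j\sqrt m)$ is increasing, and has mean zero and variance one at $\theta=0$. Rejecting when it exceeds $\alpha^{-1/2}$ therefore has level $\alpha$. Under $G_{m,j}$ its mean is $K$ and its variance tends to one. So its power is at least $1-2(K-\alpha^{-1/2})^{-2}$ for large $m$.

The likelihood ratios $L_j=dP_{G_{m,j}}/dP_0$ satisfy
$$\mathbf E_0L_jL_{j'}\le\exp\Big\{K^2\,\frac{e^{jj'}-1}{\sigma_j\sigma_{j'}}\Big\}\le\exp\big\{2K^2e^{-(j-j')^2/2}\big\}.$$
Hence we can choose $J$, depending only on $K$, such that $\mathbf E_0(J^{-1}\sum_{j\le J}L_j-1)^2\le K^{-2}$. It follows that $\varphi_m$ has power at most $\alpha+1/K$ against some $G_{m,j}$ with $j\le J$. Letting $K$ increase sufficiently slowly with $m$ completes the proof. ∎

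**Proof of Theorem 4.** Let $\varepsilon=\Pi(\theta)>0$, so that some $\theta_i$ is positive. Put $A=8+4000/\varepsilon^2$, and take $\kappa$ from Lemma A2 with $\lambda_0=2$. We may assume that $\lambda\ge4\sqrt A$ and $\kappa\lambda^2\ge2A$, since otherwise the bound is trivial for large $C$.

*Case 1: $D(G_{2\sqrt A\theta})\ge1/8$.* Apply Theorem 2(i) to the vector $2\sqrt A\,\theta$ with the factor $\lambda/(2\sqrt A)\ge2$. This gives the bound $C\sqrt A/(\alpha\lambda)$, which suffices.

*Case 2: $D(G_{2\sqrt A\theta})<1/8$.* We construct weights under which the coordinates are concentrated near one point. For $t\ge0$, let $N(t)=\#\{i:\theta_i\ge-t\}$. Let $t_*\ge0$ maximize $N(t)e^{-At^2}$, and put $N=N(t_*)\ge1$. Define
$$\omega_i=\min\big\{1,\ \exp(2At_*^2-2A(\theta_i)_-^2)\big\}.$$
Exactly $N$ of the weights equal one, including those of all positive coordinates. We claim that

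$$\sum_i\omega_i\,1\{|\theta_i+t_*|>u\}\le38\,Ne^{-Au^2/2}\qquad(u\ge0). \tag{A.7}$$

By maximality, $N(x)\le Ne^{A(x^2-t_*^2)}$ for all $x\ge0$. So for $t\ge0$,

$$\sum_{i:\,(\theta_i)_-\ge t}e^{-2A(\theta_i)_-^2}\le\int_t^\infty N(x)\,4Axe^{-2Ax^2}dx\le2Ne^{-At_*^2-At^2}. \tag{A.8}$$

Taking $t=t_*+u$ shows that the coordinates below $-t_*-u$ contribute at most $2Ne^{-Au^2}$ to (A.7). If $u\le t_*$, the number of coordinates above $-t_*+u$ is at most $N(t_*-u)\le Ne^{-Au^2}$.

Now let $t=u-t_*>0$, and suppose that $\nu=\#\{i:\theta_i>t\}\ge1$. Write $f=f_{G_{2\sqrt A\theta}}$, and choose $G_0\in\mathcal G_0$ with $\int(\sqrt f-\sqrt{f_{G_0}})^2\le1/8$. Let $S(x)$ and $S_0(x)$ be the integrals of $f$ and $f_{G_0}$ over $[x,\infty)$. The triangle inequality gives $|\sqrt S-\sqrt{S_0}|\le8^{-1/2}$.

With $x=2\sqrt A\,t$, we have $S(0)\ge S(x)\ge\nu/2\ge1/2$. Hence $S(x)\le4S_0(x)$ and $S_0(0)\le\frac94S(0)$. By (A.1), $S_0(x)\le e^{-2At^2}S_0(0)$. By (A.1) and (A.8) with $t=0$,
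$$S(0)=\sum_i\Phi(2\sqrt A\,\theta_i)\le2Ne^{-At_*^2}.$$
Together these give $\nu\le36Ne^{-2At^2-At_*^2}\le36Ne^{-Au^2/2}$. This proves (A.7).

Integrating (A.7) against $8ue^{4u^2}du$, we obtain
$$\Delta=\frac eN\sum_i\omega_i\big(e^{4(\theta_i+t_*)^2}-1\big)\le\frac{304\,e}{A-8}\le\frac{\varepsilon^2}4 .$$
Lemma B1(ii) now yields $D(\sum_i\omega_i\delta_{\theta_i})\ge\varepsilon^2/4$. Since $\omega_i\ge e^{-2A(\theta_i)_-^2}\ge\omega(\theta_i)$, Lemma A3 completes the proof. ∎

**Proof of Theorem 5.** Write $a=a_n$, so that $b_n^*/b_n=a\,m^{1/(2k)}$. Let $G$ be the distribution of $\eta$ under Lebesgue measure, and $G_m$ the empirical distribution of the $\bar\eta_i$. Their supports are uniformly bounded. All moments of $G_m$ converge to those of $G$, because cell averages converge in $L_1$.

Let $j$ be as in Definition 2. If $G$ has exactly $r$ support points, a Lagrange polynomial at a positive support point shows that $H_r$ has a positive eigenvalue. Hence $G$ has at least $j$ support points, and more than $j$ if $k$ is even.

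(i) If $k$ is odd, choose a polynomial $p$ of degree less than $j$ with $\int tp(t)^2dG>0$. If $k$ is even, choose such a $p\ne0$ with $\int tp(t)^2dG=0$. In the even case $\int t^2p(t)^2dG>0$, since $tp(t)$ has at most $j$ zeros. Define
$$q_a(t)=t\,\{a^{j-1}p(t/a)\}^2e^{t-t^2/4},\qquad g_a(x)=\mathbf Eq_a(x+\mathrm iZ).$$
For $a\le1$, the polynomial in braces has bounded coefficients, so $|g_a|\le C$. The mean value property gives $g_a*\phi=q_a$, which is nonpositive on $(-\infty,0]$. Moreover,
$$\frac1m\sum_iq_a(\theta_i)=a^{2j-1}\Big\{\int tp^2dG_m+a\int t^2p^2dG_m+O(a^2)\Big\}\ge ca^k$$
for some $c>0$ and all large $n$. For even $k$ we used that $\int tp^2dG_m=O(m^{-1/(2k)})=o(a)$.

Apply Lemma A1(i) to the witness $c'a^kg_a$, with $c'>0$ small. This gives $D(G_\theta)\ge c''ma^{2k}\to\infty$. The same argument applies to $\theta/2$, and Theorem 2(i) with $\lambda=2$ proves the claim.

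(ii) We use the Gauss–Radau construction of Golub (1973). Let $J_m$ be the $j\times j$ Jacobi matrix of $G_m$. It represents the form $p\mapsto\int tp^2dG_m$ in the basis of orthonormal polynomials of degree less than $j$. For large $n$ it is well defined, tridiagonal, and a smooth function of the first $2j-1$ moments. By Gaussian quadrature, $(J_m^r)_{11}=\int t^rdG_m$ for $r\le2j-1$.

By Definition 2, the leading $(j-1)\times(j-1)$ block of $J_m$ is negative definite for large $n$. Let $\sigma_m$ be its Schur complement, with $\sigma_m=J_m$ when $j=1$. Then $\sigma_m=O(1)$. If $k$ is even, the corresponding complement for $G$ is zero, so Assumption A gives $\sigma_m=O(m^{-1/(2k)})$.

Subtract $\sigma_m$ from the last diagonal entry of $J_m$. The resulting matrix $\tilde J_m$ is negative semidefinite. Its spectral measure $G_{0,m}$ at the first coordinate vector is a probability measure on a fixed bounded part of $(-\infty,0]$, with moments $(\tilde J_m^r)_{11}$. By tridiagonality, these equal the moments of $G_m$ for $r\le2j-2$, and differ from them by $O(|\sigma_m|)$ for $r=2j-1$.

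Taylor expansion of $\phi(x-at)$ in $t$ now gives
$$|f_{G_m^a}(x)-f_{G_{0,m}^a}(x)|\le C\big(a^{2j-1}|\sigma_m|+a^{2j}\big)e^{C|x|}\phi(x).$$
Also $f_{G_m^a}(x)\ge ce^{-C|x|}\phi(x)$. Therefore
$$D(G_\theta)=mD(G_m^a)\le Cm\big(a^{2j-1}|\sigma_m|+a^{2j}\big)^2 .$$
This tends to zero when $a=o(m^{-1/(2k)})$, for either parity of $k$. Apply Lemma B1(ii) with all $\omega_i=1$, $N=m$ and $c=0$, for which $\Delta=O(a^2)$.

(iii) By Lemma B1(i) with the same choices, we may take the $U_i$ to be i.i.d. with density $f_{G_m^a}$, at a cost of $o(1)$ in power. Let $R=2\sqrt{\log m}$. Since $aR\to0$ and $\mu_1<0$, we have, uniformly for $|x|\le R$ and for large $n$,
$$\int\bar\Phi(x-at)\,dG_m(t)=\bar\Phi(x)+a\phi(x)\{\mu_1+o(1)\}\le\bar\Phi(x).$$
Thus $U_i$ clipped to $[-R,R]$ is stochastically smaller than a clipped standard normal variable. Under either law, the probability that some coordinate is clipped tends to zero. Monotonicity on the cube gives $\mathbf E_\theta\varphi_n\le\mathbf E_0\varphi_n+o(1)$. ∎

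## Appendix B. An Auxiliary Result for Theorems 4 and 5

The next lemma adapts the permanent method of Han and Niles-Weed (2024) to a randomly selected set of coordinates.

**Lemma B1.** *Let $\theta\in\mathbf R^m$ and $\omega_i\in(0,1]$, with at least $N\ge1$ of the weights equal to one. Put $\Omega=\sum_i\omega_i$ and $\bar G=\Omega^{-1}\sum_i\omega_i\delta_{\theta_i}$. Suppose that for some $c\in\mathbf R$,*
$$\Delta=\frac eN\sum_i\omega_i\big(e^{4(\theta_i-c)^2}-1\big)\le\frac12 .$$
*Let the random set $S$ contain each $i$ independently with probability $\omega_i$. Given $S$, let $P_S$ be the law under $P_\theta$ of $(U_i)_{i\in S}$, listed in uniformly random order.*

*(i) $\mathbf E\,\mathrm{TV}\big(P_S,f_{\bar G}^{\otimes|S|}\big)\le\sqrt\Delta$.*

*(ii) If $\omega_i=1$ whenever $\theta_i>0$, then $\Pi(\theta)\le\sqrt\Delta+D(\sum_i\omega_i\delta_{\theta_i})^{1/2}$.*

**Proof.** (i) Put $f=f_{\bar G}$, $g_i=\phi(\cdot-\theta_i)/f-1$, and $\Gamma_{ii'}=\int g_ig_{i'}f$. Then $\sum_i\omega_ig_i=0$. By convexity of the $\chi^2$ divergence, $\Gamma_{ii}\le\int(e^{(\theta_i-t)^2}-1)\,d\bar G(t)$. Since $e^{(x-y)^2}\le(e^{4x^2}+e^{4y^2})/2$, it follows that
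$$\frac eN\sum_i\omega_i\Gamma_{ii}\le\Delta .$$

Let $\xi$ be a circular complex Gaussian vector with $\mathbf E\xi_i\bar\xi_{i'}=\Gamma_{ii'}$. Then $\sum_i\omega_i\xi_i=0$ almost surely. Fix $S$, and let $\nu=|S|\ge N$. Expanding the permanent and using Wick's formula, we get

$$1+\chi^2(P_S\,\|\,f^{\otimes\nu})=\frac{\operatorname{per}\big[(1+\Gamma_{ii'})_{i,i'\in S}\big]}{\nu!}
=\sum_{r=0}^\nu\frac{(\nu-r)!}{\nu!}\,\mathbf E|e_r(\xi_S)|^2,$$

where $e_r$ is the $r$-th elementary symmetric polynomial.

We have $\nu!/(\nu-r)!\ge(\nu!)^{r/\nu}\ge(N/e)^r$. Polynomials $e_r(\xi_S)$ of different degrees are orthogonal. So with $b=\sqrt{e/N}$, the last sum is at most $\mathbf E\prod_{i\in S}|1+b\xi_i|^2$. Averaging over $S$ gives

$$1+\mathbf E\chi^2\le\mathbf E\prod_i\big\{1+\omega_i(2b\operatorname{Re}\xi_i+b^2|\xi_i|^2)\big\}
\le\mathbf E\exp\Big\{b^2\sum_i\omega_i|\xi_i|^2\Big\}.$$

Here each factor is nonnegative, and the linear terms cancel in the exponent. The exponent is a nonnegative combination of independent standard exponential variables, with coefficients summing to at most $\Delta$. Hence the right side is at most $1/(1-\Delta)$. The bound $\mathrm{TV}\le\frac12\sqrt{\chi^2}$ and Jensen's inequality prove (i).

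(ii) Let $\varphi$ be symmetric. Permuting the coordinates in $S$ at random does not change $\mathbf E_\theta\varphi$. All coordinates outside $S$ have nonpositive means. So replacing $P_S$ by $f_{G_0}^{\otimes|S|}$, for a probability measure $G_0\in\mathcal G_0$, produces a mixture of null distributions. By Lemma A1(iii),
$$\mathbf E_\theta\varphi-\operatorname{size}(\varphi)\le\mathrm{TV}\big(P_S,f^{\otimes|S|}\big)+\sqrt{|S|\,D(\bar G)} .$$
Average over $S$, using $\mathbf E|S|=\Omega$ and $\Omega D(\bar G)=D(\sum_i\omega_i\delta_{\theta_i})$. ∎

## Appendix C. Proof of Theorem 6

The construction (5.1) truncates a signed kernel that is exactly unbiased. For this approach to reductions between experiments, see Lou, Bresler, and Pananjady (2025). The positivity argument is an induction in the style of Heilmann and Lieb (1972).

**Lemma C1.** *Let $Y_1,\dots,Y_N$ be the points of a Poisson process on $[-1,1]$ whose intensity measure $\nu$ has mass at most $r$. If $N\le2r$, then the polynomial (5.1) is positive on $[-\sqrt r,\sqrt r]$. The variable drawn in Section 5.2 is within total variation distance $6e^{-r/6}$ of $N(\vartheta,1)$, where $\vartheta=\int y\,d\nu/(4\sqrt r)$.*

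**Proof.** Let $c_t=Y_t/(4\sqrt r)$. For $S\subset\{1,\dots,N\}$, put $M_S(x)=\mathbf E_Z\prod_{t\in S}\{1+c_t(x+\mathrm iZ)\}$. Gaussian integration by parts gives, for $t\notin S$,
$$M_{S\cup\{t\}}=(1+c_tx)M_S-c_t\sum_{t'\in S}c_{t'}M_{S\setminus\{t'\}}.$$

Suppose that $N\le2r$ and $|x|\le\sqrt r$. We show by induction on $|S|$ that $M_{S\cup\{t\}}\ge M_S/2>0$, starting from $M_\varnothing=1$. The first term on the right is at least $3M_S/4$. By the induction hypothesis, the second is at most $2r\cdot(16r)^{-1}\cdot2M_S=M_S/4$ in absolute value. This proves positivity.

The mean value property gives $\int\phi M=1$. The exponential formula for Poisson processes gives
$$\mathbf E[\phi(x)M(x)]=\phi(x)\,\mathbf E_Ze^{\vartheta(x+\mathrm iZ)}=\phi(x-\vartheta).$$
Let $R=\int\phi|M|\,1\{|x|>\sqrt r\text{ or }N>2r\}\,dx$. The density from which we draw is within $2R$ of $\phi M$ in $L_1$. So the total variation distance is at most $\mathbf ER$.

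For $b\ge1$,
$$\mathbf E\big[b^N|M(x)|\big]\le\mathbf E_Z\exp\big\{r(b-1)+b\sqrt r\,(|x|+|Z|)/4\big\}.$$
We use $\mathbf Ee^{u|Z|}\le2e^{u^2/2}$. Taking $b=1$, the region $|x|>\sqrt r$ contributes at most $4e^{r/16}\,\bar\Phi(3\sqrt r/4)\le2e^{-7r/32}$. Taking $b=3/2$ and using $1\{N>2r\}\le b^{N-2r}$, the event $N>2r$ contributes at most
$$4\exp\{r(1/2+9/64-2\log(3/2))\}\le4e^{-r/6}.$$
The two bounds sum to at most $6e^{-r/6}$. ∎

**Proof of Theorem 6.** Fix an admissible $l$ and a block. Imagine that the block is extended to an infinite sample, so that $N_0$ observations are always available. This changes the outcome with probability at most $P\{N_0>n_l\}\le e^{-n_l/6}\le1/56$.

The outcomes in different cubes then form independent Poisson processes, each of total intensity at most $r=n_lB/(2m_l)$. Since $B\ge1$, admissibility gives $r\ge6\log(56m_l)$. By Lemma C1, the vector $U$ is within total variation distance $6/56$ of the Gaussian vector with identity covariance and mean
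$$\sqrt{\frac{n_l}{32Bm_l}}\;\bar v^{(l)}.$$
So the rejection probability of the block is within $1/8$ of that of the test (2.3), at level $1/8$, for this Gaussian vector.

(i) Under $H_0$, Theorem 1 shows that each block rejects with probability at most $1/4$. By Hoeffding's inequality, at least half of the blocks reject with probability at most $e^{-K_l/8}\le\alpha/(l+2)^2$. These bounds sum to less than $\alpha$ over $l\ge0$.

(ii) For large $C$, the condition on $n$ makes $l$ admissible. It also makes $\lambda=\sqrt{n_l/(32Bn_0)}$ as large a multiple of $\varepsilon^{-2}$ as we wish. By Theorem 4, the Gaussian test then has power at least $7/8$, so each block rejects with probability at least $3/4$. By Hoeffding's inequality, fewer than half of the blocks reject with probability at most $e^{-K_l/8}\le\alpha$. ∎
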